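\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ca}{\mathcal A}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\Col}{\mathrm{Col}}

\title{On partial $k$-trees. Asymptotic number and structure of graphs
of tree-width at most $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ct^k$ be the class of graphs of tree-width at most $k$. Baste, Noy
and Sau (2018) showed that the growth constant of $\ct^k$ lies between
$c\,k2^k/\log k$ and $e\,k2^k$, and conjectured that the logarithm can be
removed. We prove this conjecture and find the leading term: the growth
constant is $(\kappa+o(1))k2^k$ as $k\to\infty$. Here $\kappa\in(1/3,0.57)$
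is a computable constant, defined by counting the $0$--$1$ matrices that
become triangular after permuting rows and columns. The same constant
appears for path-width and for unlabelled graphs.

Our estimate is uniform in $k$ and the number of vertices $n$. Whenever
$k\to\infty$ and $(n-k)/\log^2k\to\infty$, there are
$\frac{n!}{k!}\,2^{\binom k2}\bigl((\kappa+o(1))k2^k\bigr)^{n-k}$ labelled
graphs of tree-width at most $k$. We also show that in a typical such graph
every smooth tree decomposition has a vanishing proportion of leaves, in
contrast to a random $k$-tree.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all classes of graphs are closed
under isomorphism. For a class $\ca$ we write $\ca_n$ for the set of its
members on the vertex set $[n]=\{1,\dots,n\}$, and $\tilde\ca_n$ for the
set of their isomorphism classes. The upper and lower limits of
$(|\ca_n|/n!)^{1/n}$ are denoted by $\overline\gamma(\ca)$ and
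$\underline\gamma(\ca)$. When they agree, their value $\gamma(\ca)$ is the
\emph{growth constant} of $\ca$. Logarithms are to base $2$.

Let $\ct^k$ be the class of graphs of tree-width at most $k$. Its excluded
minors are $2$-connected, so $\gamma(\ct^k)$ exists and is finite by results
of McDiarmid, Steger and Welsh \cite{msw} and of Norine, Seymour, Thomas and
Wollan \cite{nstw}; see \cite{bnw}. Forests give $\gamma(\ct^1)=e$, and
Bodirsky, Gim\'enez, Kang and Noy \cite{bgkn} found
$\gamma(\ct^2)=9.073..$\,. Graphs of path-width at most two were enumerated
recently in \cite{pw2}.

A \emph{$k$-path} is built as follows. Start with a complete graph on $k$
vertices, all of them \emph{active}. In each round, join a new vertex to all
active vertices, make it active, and deactivate one of the other active
vertices. Let $\cp^k$ be the class of subgraphs of $k$-paths, also known as
the graphs of proper path-width at most $k$. The graphs of path-width at
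most $k$ form a class between $\cp^k$ and $\ct^k$.

There are $\binom nk(k(n-k)+1)^{n-k-2}$ labelled $k$-trees on $n$ vertices
\cite{bp,moon}. Counting their subgraphs gives $\gamma(\ct^k)\le e\,k2^k$.
The best general bounds known to us are those of Baste, Noy and Sau
\cite{bns}: for an absolute constant $c>0$ and $1<k\le n$,
\begin{equation}\label{eq.bns}
 \Bigl(\frac{c\,k2^kn}{\log k}\Bigr)^n2^{-k(k+3)/2}k^{-2k-2}
 \le|\cp^k_n|\le|\ct^k_n|\le(k2^kn)^n\,2^{-k(k+1)/2}k^{-k}.
\end{equation}
They conjectured that the lower bound for $|\ct_n^k|$ holds without the
factor $\log k$.

To state our results we need a constant. Call a square $0$--$1$ matrix
\emph{triangularisable} if its rows and its columns can be permuted,
independently, so that all entries below the diagonal are zero. Let $a_m$ be
the number of such matrices of order $m$, and define
\begin{equation}\label{eq.kappa}
 \alpha_m=\frac{a_m}{m!^2\,2^{\binom{m+1}2}},\qquad
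 \kappa=\lim_{m\to\infty}\alpha_m^{1/m}.
\end{equation}
We will see that the limit exists, that $1/3<\kappa<0.57$, and that $\kappa$
can be computed to any given precision. Write
$\eta_k=(\log\log k)^2/\log k$.

\begin{theorem}\label{thm.gc}
As $k\to\infty$,
\[
 \gamma(\ct^k)=\kappa\,k2^k\,(1+O(\eta_k)).
\]
The same estimate holds for $\underline\gamma(\ca)$ and
$\overline\gamma(\ca)$, uniformly over all classes $\ca$ with
$\cp^k\subseteq\ca\subseteq\ct^k$.
\end{theorem}

Thus the bound obtained from $k$-trees has the right order, but it is too
large by a factor tending to $e/\kappa>4.7$. Also, allowing tree
decompositions in place of path decompositions does not change the leading
term.

Theorem~\ref{thm.gc} is a consequence of an estimate in which $k$ may depend
on $n$ in any way. For $n>k$ define
\[
 \mu(n,k)=\frac{2^{\binom k2}}{k!}\,\bigl(\kappa k2^k\bigr)^{n-k},\qquad
 E(n,k)=(n-k)\eta_k+\log^2k .
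\]

\begin{theorem}\label{thm.main}
There are absolute constants $k_0$ and $c_0$ such that the following holds.
Let $n>k\ge k_0$ and $\cp^k\subseteq\ca\subseteq\ct^k$. Then
\[
 2^{-c_0E(n,k)}\mu(n,k)\ \le\ \frac{|\ca_n|}{n!}\ \le\ |\tilde\ca_n|\ \le\
 2^{c_0E(n,k)}\mu(n,k).
\]
\end{theorem}

Since $E(n,k)=O(n)$, we get
$|\cp^k_n|\ge(c\,k2^kn)^n2^{-k(k+1)/2}k^{-2k}$ with an absolute constant
$c>0$. (For $k<k_0$ it is enough to count paths.) This proves the conjecture
of \cite{bns}. The theorem also shows that an optimal encoding of large
unlabelled graphs of tree-width at most $k$ uses
$k+\log k+\log\kappa+O(\eta_k)$ bits per vertex.

Our last result concerns typical structure. A tree decomposition of width
$k$ is \emph{smooth} if each bag has $k+1$ vertices and adjacent bags share
exactly $k$ vertices. Each $F\in\ct^k$ with $n>k$ vertices has such a
decomposition, and it has $n-k$ bags \cite{bod}. Let $\ell(F)$ be the
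largest number of leaves in a smooth tree decomposition of $F$ of width $k$.

\begin{theorem}\label{thm.struct}
Let $n$, $k$ and $\ca$ be as in Theorem~\ref{thm.main}, and let $R_n$ be
uniformly distributed on $\ca_n$ or on $\tilde\ca_n$. With probability at
least $1-2^{-E(n,k)}$,
\[
 \ell(R_n)=O\Bigl((n-k)\Bigl(\frac{\log\log k}{\log k}\Bigr)^2+\log k\Bigr),
\]
where the implied constant is absolute.
\end{theorem}

For comparison, the formula for $k$-trees shows that for fixed $k$ a random
$k$-tree has on average $(1+o(1))n/e$ vertices of degree $k$. Each of them
can be given a leaf bag of its own.

Our language of colours comes from the work of Kurauskas \cite{kur} on graphs with few
disjoint excluded minors, and parts of our method resemble his. He deletes a small set of vertices and records
their neighbourhoods as colours. He then joins coloured graphs into strings
from which the pieces can be recovered (Section~4 of \cite{kur}), and counts
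trees of coloured pieces with a separate weight for the leaves (Section~6 of
\cite{kur}). In that work the colours are the vertices of one fixed blocker.
Here they are the vertices of a bag, and they are replaced one by one as we
move through the graph. This replacement produces the factor $k$ in
Theorem~\ref{thm.gc}, and the freedom to reorder it produces $\kappa$.

The lower bound in (\ref{eq.bns}) is also proved by joining recognisable
blocks along a path. The new point in our construction is that a piece on
about $\sqrt k$ vertices can be made recognisable at a total cost of only
$2^{O(\log^2k)}$, while its interior stays as free as possible.
Triangularisable matrices were studied algorithmically by Fertin, Rusu and
Vialette \cite{frv}. A similar triangular pattern is used by Kalinowski,
Kam\v{c}ev and Sudakov \cite{kks} for the zero forcing number of random
graphs.

Section~\ref{sec.def} contains definitions, and Section~\ref{sec.matrices}
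treats the constant $\kappa$. In Section~\ref{sec.lower} we construct many
graphs in $\cp^k$. In Section~\ref{sec.upper} we prove the matching upper
bound for $\ct^k$. We deduce the three theorems in Section~\ref{sec.proofs}
and close with some questions in Section~\ref{sec.conclusion}.

\section{Definitions}\label{sec.def}

\subsection{Coloured graphs and branches}

Let $B$ be a finite set. Following \cite{kur}, a \emph{$B$-coloured graph}
is a graph $G$, disjoint from $B$, in which each vertex $v$ carries a set of
colours $\Col(v)\subseteq B$. Its \emph{extension} $G^B$ is obtained by
adding the elements of $B$ as new vertices and joining each $v\in V(G)$ to
the elements of $\Col(v)$. Isomorphisms of $B$-coloured graphs must preserve
the colour set of each vertex. If $V$ and $B$ are disjoint sets of vertices
of a graph $F$, we regard $F[V]$ as $B$-coloured by letting $\Col(v)$ be the
set of neighbours of $v$ in $B$.

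Now suppose $|B|=k+1$. A \emph{layout} of a non-empty $B$-coloured graph $G$
consists of a rooted tree $T$ on $V(G)$ and sets $B_v$, $v\in V(G)$, called
\emph{bags}, with the following two properties.
\begin{itemize}
\item If $u$ is the parent of $v$, then
 $B_v=(B_u\setminus\{d_v\})\cup\{v\}$ for some $d_v\in B_u$. For the root
 $v$ the same holds with $B$ in place of $B_u$.
\item Each edge of $G^B$ has the form $vz$ with $v\in V(G)$ and $z\in B_v$.
\end{itemize}
We say that $d_v$ is \emph{dropped} at $v$. A \emph{leaf} of the layout is a
vertex of $T$ without children. If $G$ has a layout, we call it a
\emph{branch over $B$}, and we let $\lambda(G)$ be the largest number of
leaves in a layout of $G$.

A bag $B_v$ contains only $v$, ancestors of $v$ and elements of $B$. So if
$u$ is a child of $v$, the vertices of the subtree $T_u$ rooted at $u$ have
all their neighbours in $V(T_u)\cup B_v$. They induce a branch over $B_v$,
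with layout $T_u$.

Suppose we root a smooth tree decomposition of a graph $F$ at a bag $B$.
Each other bag contains exactly one vertex that is not in its parent, and
each vertex of $F-B$ arises exactly once in this way. Hence $F-B$ is a
disjoint union of branches over $B$, one for each child of the root. If the
decomposition has $\ell$ leaves, the layouts of these branches have at least
$\ell-1$ leaves in total.

\subsection{Generating functions and two classical counts}

We use ordinary generating functions. For power series $A$ and $A'$ we write
$A\preceq A'$ if $[x^j]A\le[x^j]A'$ for every $j$. We will often use the
inequality $1-t\ge4^{-t}$, valid for $0\le t\le1/2$.

We need two known asymptotic formulas. The number $g_j$ of unlabelled graphs
on $j$ vertices satisfies $g_j\sim2^{\binom j2}/j!$, see \cite{hp}. The
number $D_m$ of acyclic digraphs on $[m]$ satisfies
$D_m\sim c\,m!\,2^{\binom m2}\rho^{-m}$, where $c>0$ and $\rho=1.488..$, see
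Robinson \cite{rob} and Stanley \cite{sta}.

\section{Triangularisable matrices}\label{sec.matrices}

\subsection{The constant $\kappa$}

\begin{lemma}\label{lem.kappa}
The limit in (\ref{eq.kappa}) exists, $\alpha_m\ge\kappa^m$ for each $m$,
and $1/3<\kappa<0.57$.
\end{lemma}

\begin{proof}
Take a triangularisable matrix of order $m+l$ and an ordering that makes it
triangular. The first $m$ rows and columns span a triangularisable matrix,
and so do the last $l$ rows and columns. One of the other two blocks is
zero. Therefore
\[
 a_{m+l}\le\binom{m+l}m^2a_m\,a_l\,2^{ml},
\]
which says that $\alpha_{m+l}\le\alpha_m\alpha_l$. By Fekete's lemma the
limit exists and equals $\inf_m\alpha_m^{1/m}$.

View the zeros of a matrix of order $3$ as a subgraph of $K_{3,3}$. The
matrix is triangularisable if and only if this subgraph contains a path with
three edges, that is, if and only if it is not a star forest. The numbers of
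star forests in $K_{3,3}$ with $0,1,2,3,4$ edges are $1,9,36,48,9$, and none
has more edges. So $a_3=512-103=409$ and $\kappa\le(409/2304)^{1/3}<0.57$.

Let $X$ be the adjacency matrix of an acyclic digraph on $[m]$, and permute
the columns of $I+X$ by a permutation $\pi$. The result is triangularisable.
It has permanent $1$, so it determines $\pi$ and hence $X$. Thus
$a_m\ge m!\,D_m$ and $\kappa\ge1/(2\rho)>1/3$.
\end{proof}

\subsection{Guarded matrices}

Fix a positive integer $r$. For a set $W$ of more than $r$ integers, let
$W^-$ consist of its $r$ least elements and let $W^+=W\setminus W^-$.
Suppose $|W|=|C|=w=m+r$ with $m\ge1$. A $0$--$1$ matrix with rows $W$ and
columns $C$ is \emph{guarded} if
\begin{itemize}
\item its restriction to $W^+\times C^+$ is triangularisable;
\item each row in $W^+$ has a one in some column of $C^-$;
\item each row in $W^-$ has exactly one non-zero entry, in the column
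 $\min C$.
\end{itemize}
Notice that \emph{every} row of a guarded matrix has a one in $C^-$, and
that the matrix vanishes on $W^-\times C^+$. These two facts will let us
recognise the rows and the columns.

\begin{lemma}\label{lem.guarded}
Each guarded matrix is triangularisable. If $w\le2^r$, the number of guarded
matrices with rows $W$ and columns $C$ is at least
\[
 \alpha_m\,w!^2\,2^{\binom{w+1}2}\,2^{-3r^2-2}.
\]
\end{lemma}

\begin{proof}
List $W^+$ and $C^+$ first, in an order that makes their submatrix
triangular. Then list $W^-$ and $C^-$, with $\min C$ last. The whole matrix
is now triangular.

The number of guarded matrices is $a_m(2^r-1)^m\ge a_m2^{rm-2}$. It remains
to use $m!\ge w!/w^r\ge w!\,2^{-r^2}$ and
\[
 \binom{m+1}2+rm=\binom{w+1}2-\binom{r+1}2\ge\binom{w+1}2-r^2.\qedhere
\]
\end{proof}

\subsection{The rate of convergence}

Together with Lemma~\ref{lem.kappa}, the next lemma gives $\kappa$ to any
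precision by a finite computation.

\begin{lemma}\label{lem.rate}
Let $m\ge4$ and $r=\lceil\log m\rceil+1$. Then
$\alpha_m\le2^{6r^2}\kappa^m$.
\end{lemma}

\begin{proof}
Put $w=m+r$, so that $w\le2m\le2^r$. We construct matrices of order $tw$ as
follows. Partition the rows into sets $W_1,\dots,W_t$ and the columns into
sets $C_1,\dots,C_t$, all of size $w$. Put a guarded matrix on each
$W_i\times C_i$, and put zeros on $W_i\times C_j$ for $i>j$. Choose the other
entries arbitrarily, subject to two conditions on each column in $C_j$:
\begin{itemize}
\item[(i)] if $j>1$, it has a one in $W_{j-1}^-$;
\item[(ii)] if $j>4$, it has more than $w$ ones in
 $W_{j-4}\cup\dots\cup W_{j-1}$.
\end{itemize}
All these matrices are triangularisable.

Suppose the entries above the diagonal blocks are chosen uniformly at
random. A given column violates (i) with probability at most
$2^{-r}\le1/w$. By Chebyshev's inequality it violates (ii) with probability
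at most $1/w$. The columns are independent, so both conditions hold for all
columns with probability at least $(1-2/w)^{tw}\ge16^{-t}$.

We claim that each matrix is constructed at most $(4w)^{rt}$ times. Suppose
we know $W_j$ and $C_j$ for all $j<i$, and delete these rows and columns.
Each column in $C_i$ now has at most $w$ ones. By (ii), at most $4w$ of the
remaining columns have this property. So there are at most $(4w)^r$
candidates for $C_i^-$. Given $C_i^-$, the set $W_i$ consists of the
remaining rows with a one in $C_i^-$. By (i), the set $C_i^+$ consists of
the remaining columns outside $C_i^-$ whose remaining ones all lie in
$W_i^+$. This proves the claim.

By Lemma~\ref{lem.guarded},
\[
 a_{tw}\ge\frac{(tw)!^2}{w!^{2t}}\;2^{\binom t2w^2}
 \left(\frac{\alpha_m\,w!^2\,2^{\binom{w+1}2}\,2^{-3r^2-2}}
 {16\,(4w)^r}\right)^t .
\]
We have $\binom{tw+1}2=\binom t2w^2+t\binom{w+1}2$ and $r\ge3$. Hence
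\[
 \alpha_{tw}^{1/t}\ge\alpha_m2^{-4r^2-2r-6}\ge\alpha_m2^{-6r^2}.
\]
As $t\to\infty$, the left side tends to $\kappa^w\le\kappa^m$.
\end{proof}

\section{Growth of the class $\cp^k$}\label{sec.lower}

This section is devoted to the following lower bound.

\begin{lemma}\label{lem.lower}
There is an absolute constant $c_1$ such that, for $n>k\ge100$ and $s=n-k$,
\[
 |\cp^k_n|\ge n!\,\mu(n,k)\;2^{-c_1(1+s/\sqrt k)\log^2k}.
\]
\end{lemma}

Throughout the section $k\ge100$ and $r=\lceil\log k\rceil$, and the
notation $W^-$, $W^+$ refers to this $r$. Note that
$r<\lfloor\sqrt k\rfloor$.

\subsection{Links}

Let $B$ and $W$ be disjoint sets of integers with $|B|=k$ and
$r<|W|=w\le2\sqrt k$. A \emph{link from $B$ on $W$} is a pair $(L,C)$, where
$L$ is a $B$-coloured graph on $W$ and $C$ is a $w$-element subset of $B$
containing $B^-$, such that
\begin{itemize}
\item[(a)] the adjacency matrix of $L^B$ between the rows $W$ and the
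 columns $C$ is guarded;
\item[(b)] each colour in $B\setminus C$ occurs on some vertex of $W^-$.
\end{itemize}
Observe that $C^-=B^-$. The \emph{exit} of the link is the $k$-element set
$(B\setminus C)\cup W$.

\begin{prop}\label{prop.link}
Suppose $B$ is the active set of a $k$-path that is disjoint from $W$, and
$(L,C)$ is a link from $B$ on $W$. Then the $k$-path can be continued, with
new vertices $W$, so that it contains $L^B$ and its active set is the exit of
the link.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.guarded} we can write $W=\{b_1,\dots,b_w\}$ and
$C=\{d_1,\dots,d_w\}$ so that $b_i$ has colour $d_j$ only if $i\le j$. In
round $i$ add $b_i$ and deactivate $d_i$. Then $b_i$ is joined to all of
$B\setminus C$, to $d_i,\dots,d_w$ and to $b_1,\dots,b_{i-1}$.
\end{proof}

\begin{lemma}\label{lem.links}
There are at least $w!\,(\kappa k2^k)^w\,2^{-5r^2}$ links from $B$ on $W$.
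\end{lemma}

\begin{proof}
Put $m=w-r$. The number of choices for $C$ is
\[
 \binom{k-r}m\ge\frac{(k-w)^w}{k^r\,w!}\ge\frac{k^w\,2^{-r^2-8}}{w!},
\]
since $(1-w/k)^w\ge4^{-w^2/k}\ge2^{-8}$. By Lemmas~\ref{lem.kappa}
and~\ref{lem.guarded}, there are at least
$\kappa^w\,w!^2\,2^{\binom{w+1}2-3r^2-2}$ choices for the matrix in (a). The
colours in $B\setminus C$ can be placed in
\[
 \bigl(2^m(2^r-1)\bigr)^{k-w}\ge2^{w(k-w)-2}
\]
ways, and the edges inside $W$ can be chosen in $2^{\binom w2}$ ways. As
$\binom{w+1}2+\binom w2=w^2$, the product of the four bounds is
$w!\,(\kappa k2^k)^w2^{-4r^2-12}$.
\end{proof}

\subsection{Strings of links}

\begin{proof}[Proof of Lemma~\ref{lem.lower}]
Suppose first that $s\le2r$. One $k$-path on $[n]$ has $2^{\binom k2+ks}$
spanning subgraphs. This is at least $n!\,\mu(n,k)\,(nk)^{-s}$, and
$(nk)^s=2^{O(r^2)}$, so the lemma holds.

Now let $s>2r$. Put $t=\lceil(s-r)/\lfloor2\sqrt k\rfloor\rceil$ and write
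$s-r=w_1+\dots+w_t$, with the integers $w_i$ as equal as possible. Then
$r<w_i\le2\sqrt k$ for each $i$, and $t\le1+s/\sqrt k$. Construct a graph $F$
on $[n]$ as follows.
\begin{itemize}
\item Partition $[n]\setminus[r]$ into sets $B_0,W_1,\dots,W_t$ of sizes
 $k,w_1,\dots,w_t$.
\item Put any graph on $B_0$. Join each vertex of $B_0^+$ to a non-empty
 subset of $[r]$, and join each vertex of $B_0^-$ to the vertex $1$.
\item For $i=1,\dots,t$, choose a link $(L_i,C_i)$ from $B_{i-1}$ on $W_i$,
 add the edges of its extension, and let $B_i$ be its exit.
\end{itemize}

To see that $F\in\cp^k$, start a $k$-path with the active set
$[r]\cup B_0^+$. Add the vertices of $B_0^-$ one at a time while
deactivating $r,r-1,\dots,1$ in this order. The active set is now $B_0$, and
we apply Proposition~\ref{prop.link} $t$ times.

Next we show that $F$ determines all the choices. The set $B_0$ is the
neighbourhood of $[r]$. Suppose we have recovered $B_{i-1}$ and
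$V_{i-1}=[r]\cup B_0\cup W_1\cup\dots\cup W_{i-1}$. The set
$B_{i-1}^-=C_i^-$ is disjoint from $B_i$, so it has no neighbours in any
$W_j$ with $j>i$. By (a), each vertex of $W_i$ has a neighbour in it. Hence
$W_i$ is the set of neighbours of $B_{i-1}^-$ outside $V_{i-1}$. By (a) and
(b), the vertices of $B_{i-1}^+$ without a neighbour in $W_i^-$ are exactly
those of $C_i^+$. So we have recovered $W_i$ and $C_i$, and with them $L_i$
and $B_i$.

It remains to count. The first step can be done in
$(n-r)!/(k!\,w_1!\cdots w_t!)$ ways. The second can be done in
$2^{\binom k2}(2^r-1)^{k-r}\ge2^{\binom k2+r(k-r)-2}$ ways. By
Lemma~\ref{lem.links},
\begin{align*}
 |\cp^k_n|&\ge\frac{(n-r)!}{k!}\,2^{\binom k2+r(k-r)-2}\,
 (\kappa k2^k)^{s-r}\,2^{-5r^2t}\\
 &\ge n!\,\mu(n,k)\;(nk)^{-r}\,2^{-r^2-2-5r^2t}.
\end{align*}
The lemma follows because $\log(nk)\le2r+2s/k$ and $t\le1+s/\sqrt k$.
\end{proof}

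\section{Counting tree-like coloured graphs}\label{sec.upper}

We now prove the upper bound. It holds for unlabelled graphs, and it
survives a large reward for each leaf.

\begin{lemma}\label{lem.upper}
There is an absolute constant $c_2$ such that, for all sufficiently large
$k$ and all $n>k$,
\[
 \sum_{F\in\tilde\ct^k_n}k^{\ell(F)/2}\le\mu(n,k)\;2^{c_2(n-k)\eta_k}.
\]
\end{lemma}

Fix a set $B$ of $k+1$ colours and write $K=(k+1)2^k$. A \emph{step} from a
set of size $k+1$ consists of dropping one of its elements and adding a new
vertex joined to some of the other $k$ elements. The result is a new set of
size $k+1$. There are $K$ possible steps.

Describing a branch step by step is wasteful in two ways. Along a path of
the layout, many orders of the steps give the same graph. At a leaf, there
is no need to say which element is dropped. We deal with these two effects
in turn.

\subsection{Segments}

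A sequence of $h$ consecutive steps from $B$ produces a $B$-coloured graph
$S$ on $h$ vertices and a final set $B'\subseteq B\cup V(S)$. We call
$(S,B')$ a \emph{segment} of length $h$. Two segments are isomorphic if some
isomorphism of their coloured graphs, extended by the identity on $B$, maps
one final set to the other.

\begin{lemma}\label{lem.segments}
Let $2\le h\le k$. There are at most $\beta K^h$ isomorphism classes of
segments of length $h$, where
\[
 \beta=\alpha_{h-1}+\frac{h^2}{k+1}+h^22^{h-k-1}.
\]
\end{lemma}

\begin{proof}
Let step $i$ drop $d_i$ and add $v_i$. At most $K^hh^2/(k+1)$ sequences of
steps drop one of the new vertices. For all other sequences
$D=\{d_1,\dots,d_h\}$ is a subset of $B$, and it determines $B'$. In at most
$K^hh^22^{h-k-1}$ of these sequences, two of the new vertices have the same
colours in $B\setminus D$.

The segments produced by the remaining sequences have no non-trivial
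automorphisms. So we may count them on the vertex set $[h]$ and divide by
$h!$. There are $\binom{k+1}h$ choices for $D$. There are at most
$2^{h(k+1-h)+\binom h2}=2^{hk-\binom h2}$ choices for the colours in
$B\setminus D$ and the edges of $S$.

Consider the adjacency matrix between $V(S)$ and $D$. The vertex $v_i$ can
have colour $d_j$ only if $i<j$. Thus the row $v_h$ and the column $d_1$ are
zero, and deleting them leaves a triangularisable matrix of order $h-1$. So
there are at most $h^2a_{h-1}$ possible matrices. The number of remaining
isomorphism classes is therefore at most
\[
 \frac1{h!}\binom{k+1}h2^{hk-\binom h2}h^2a_{h-1}
 \le K^h\,\frac{a_{h-1}}{(h-1)!^2\,2^{\binom h2}}=K^h\alpha_{h-1}.\qedhere
\]
\end{proof}

\subsection{Branches}

For $\theta\ge1$ define
\[
 U(x)=\sum_G\theta^{\lambda(G)}x^{|V(G)|},
\]
where $G$ runs over the isomorphism classes of branches over $B$. This
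series is the same for each set of $k+1$ colours.

\begin{lemma}\label{lem.branches}
With $h$ and $\beta$ as in Lemma~\ref{lem.segments},
\[
 U\preceq\beta(Kx)^h\,U+
 \Bigl(\frac{2\theta}{k+1}+\frac{U^2}{1-U}\Bigr)\sum_{j=1}^h(Kx)^j .
\]
\end{lemma}

\begin{proof}
From each isomorphism class take a branch $G$ and a layout with $\lambda(G)$
leaves. Let $v_1$ be the root. As long as $v_i$ has exactly one child, call
this child $v_{i+1}$. Let $v_j$ be the first vertex that does not have
exactly one child. There are three cases.

\emph{Case 1: $j\le h$ and $v_j$ is a leaf.} Then $G$ is determined up to
isomorphism by the first $j-1$ steps and by the neighbours of $v_j$. These
neighbours form a subset of $B_{v_{j-1}}$, or of $B$ if $j=1$. So the
contribution to $U$ is at most
\[
 (Kx)^{j-1}\cdot2^{k+1}\theta x=\frac{2\theta}{k+1}(Kx)^j .
\]

\emph{Case 2: $j\le h$ and $v_j$ has $d\ge2$ children.} Then $G$ is
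determined by the first $j$ steps and a sequence of $d$ isomorphism classes
of branches $G_1,\dots,G_d$ over $B_{v_j}$. We have
$\lambda(G)\le\lambda(G_1)+\dots+\lambda(G_d)$. Summing over $d$, the
contribution is at most $(Kx)^jU^2/(1-U)$.

\emph{Case 3: $j>h$.} The first $h$ steps form a segment with final set
$B_{v_h}$. The rest of $G$ is a branch $G'$ over this set, and
$\lambda(G)\le\lambda(G')$. Fix one representative of each isomorphism class
of segments. Then $G$ is determined by a representative and an isomorphism
class of branches over its final set. By Lemma~\ref{lem.segments}, the
contribution is at most $\beta(Kx)^hU$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.upper}]
Let $\theta=\sqrt k$ and $h=\lfloor\frac18\log_3k\rfloor$. Define $y>0$ by
$\alpha_{h-1}y^h=1/4$. By Lemmas~\ref{lem.kappa} and~\ref{lem.rate},
\begin{equation}\label{eq.y}
 y^{-1}=(4\alpha_{h-1})^{1/h}=\kappa\,2^{O(\log^2h/h)}=\kappa\,2^{O(\eta_k)} .
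\end{equation}
In particular, for large $k$ we have $1<y<3$, and so $y^h\le k^{1/8}$. Put
$P=y+\dots+y^h$. Then $1\le P\le hk^{1/8}$, and for large $k$
\[
 \beta y^h\le\frac12,\qquad64\,\theta P^2\le k+1 .
\]

Consider the increasing function
\[
 \Phi(u)=\beta y^hu+P\Bigl(\frac{2\theta}{k+1}+\frac{u^2}{1-u}\Bigr),
 \qquad0\le u<1 .
\]
For $u_0=1/(8P)$ we have $\Phi(u_0)\le u_0/2+u_0/4+u_0/4=u_0$.

Let $x_0=y/K$, and let $U_j$ be the sum of the terms of $U$ of degree at most
$j$. Then $U_0=0$. On the right side of Lemma~\ref{lem.branches}, the terms
of degree at most $j+1$ depend only on $U_j$. So $U_j(x_0)\le u_0$ implies
\[
 U_{j+1}(x_0)\le\Phi(U_j(x_0))\le u_0 .
\]
By induction, $U(x_0)\le u_0\le1/8$.

Now write $s=n-k$ and let $F\in\tilde\ct^k_n$. Take a smooth tree
decomposition of $F$ with $\ell(F)$ leaves and root it at any bag. There are
$g_{k+1}$ possibilities for the isomorphism class of the graph on this bag.
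Fix a representative of each class on the vertex set $B$. As noted in
Section~\ref{sec.def}, the rest of $F$ is given by a sequence of branches
over $B$. They have $s-1$ vertices in total, and their values of $\lambda$
sum to at least $\ell(F)-1$. Therefore
\[
 \sum_{F\in\tilde\ct^k_n}\theta^{\ell(F)}
 \le\theta\,g_{k+1}\,[x^{s-1}]\frac1{1-U(x)}
 \le2\theta\,g_{k+1}\Bigl(\frac Ky\Bigr)^{s-1}.
\]
For large $k$ we have $g_{k+1}\le2\cdot2^{\binom{k+1}2}/(k+1)!$. So the
right side is at most
\[
 \frac{4\theta y}{(k+1)^2}\;\mu(n,k)\Bigl(\frac{k+1}{k\,\kappa y}\Bigr)^s .
\]
The first factor is less than $1$, and the last is $2^{O(s\eta_k)}$ by
(\ref{eq.y}).
\end{proof}

\section{Number and structure of graphs in $\ct^k$}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We have
\[
 \frac{|\cp^k_n|}{n!}\le\frac{|\ca_n|}{n!}\le|\tilde\ca_n|\le|\tilde\ct^k_n| .
\]
Apply Lemma~\ref{lem.lower} on the left, noting that
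$\log^2k/\sqrt k=O(\eta_k)$. Apply Lemma~\ref{lem.upper} on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gc}]
Fix $k\ge k_0$ and let $n\to\infty$. Then $\mu(n,k)^{1/n}\to\kappa k2^k$ and
$E(n,k)/n\to\eta_k$. By Theorem~\ref{thm.main}, both $\underline\gamma(\ca)$
and $\overline\gamma(\ca)$ are within a factor $2^{c_0\eta_k}$ of
$\kappa k2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.struct}]
We may assume that $c_0\ge c_2$ and that Lemma~\ref{lem.upper} holds for all
$k\ge k_0$. Write $E=E(n,k)$ and $L=(4c_0+2)E/\log k$. By
Lemma~\ref{lem.upper}, at most $k^{-L/2}2^{c_0E}\mu(n,k)$ unlabelled graphs
$F\in\tilde\ct^k_n$ have $\ell(F)\ge L$. The number of labelled such graphs
is at most $n!$ times this. Dividing by the lower bound of
Theorem~\ref{thm.main}, we get in both models
\[
 \mathbb P(\ell(R_n)\ge L)\le k^{-L/2}\,2^{2c_0E}=2^{-E}.\qedhere
\]
\end{proof}

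Let us point out that the term $\log^2k$ in $E(n,k)$ is needed. Take
$s=n-k=2\lceil\log k\rceil$. Then
\[
 n!\,\mu(n,k)\ge2^{\binom n2-\binom s2}(\kappa k^2)^s
 =2^{\binom n2+(2-o(1))\log^2k},
\]
while there are only $2^{\binom n2}$ graphs on $[n]$.

\section{Concluding remarks}\label{sec.conclusion}

We do not know a closed form for $\kappa$. Recognising triangularisable
matrices is NP-complete \cite{frv}, so a simple recurrence for $a_m$, like
the one for acyclic digraphs, may not exist. The first upper bounds given by
Lemma~\ref{lem.kappa} are as follows.
\begin{center}
\begin{tabular}{|r|r|l|}
\hline
$m$ & $a_m$ & $\alpha_m^{1/m}$\\ \hline
1 & 2 & 1\\
2 & 15 & 0.684..\\
3 & 409 & 0.562..\\ \hline
\end{tabular}
\end{center}
The lower bound from acyclic digraphs is $1/(2\rho)=0.336..$\,. The
convergence in Lemma~\ref{lem.rate} is too slow for practical use, and an
accurate numerical value of $\kappa$ would be welcome. Is
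$\alpha_m/\kappa^m$ bounded?

Our error term $\eta_k$ comes entirely from the upper bound. The lower bound
has relative error $O(\log^2k/\sqrt k)$, and a leaf is penalised by a factor
of order $1/k$. We do not know whether $\gamma(\ct^k)/(k2^k)$ approaches
$\kappa$ at a polynomial rate, or whether the proportion of leaves in
Theorem~\ref{thm.struct} is in fact of order $1/k$.

Finally, one can ask for the leading term of the growth constant for other
width parameters, such as branch-width or rank-width. Do the typical graphs
there also have decompositions that are made mostly of long paths?

\end{document}
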